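\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\oS}{\overline S}
\newcommand{\oN}{\overline N}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\supp}{supp}

\title[Hyperfunction boundary values of eigenfunctions]
{Hyperfunction boundary values of eigenfunctions\\ on $NA$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
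\maketitle

\begin{abstract}
Let $S=NA$ be a solvable Lie group of rank one and Iwasawa type. We determine when the Helgason conjecture holds on $S$. Suppose that $N$ is abelian or a M\'etivier group, with its standard dilations. Then every eigenfunction of the Laplace--Beltrami operator, with any complex eigenvalue and no growth condition, is the Poisson transform of a Sato hyperfunction on the radial compactification of $N$. Every hyperfunction on $N$ occurs as a boundary value, and the eigenfunctions with boundary value zero are parametrised by the entire functions on $N_\C$. On all other groups $S$ this description of the boundary values fails for every large positive eigenvalue. On a Damek--Ricci space the representing functional can be placed on the geodesic boundary, where it is unique exactly when the space is symmetric.
\end{abstract}

\tableofcontents

\section{Introduction}

A harmonic function on the unit disc, however fast it grows, is the Poisson integral of a unique hyperfunction on the circle. The \textit{Helgason conjecture} \cite{H}, proved in \cite{KKMOOT}, is the corresponding statement for joint eigenfunctions on a Riemannian symmetric space of noncompact type. Eigenfunctions of at most exponential growth correspond to distributions \cite{OS}, and the boundary values can be studied locally \cite{BS}.

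A symmetric space of rank one is a solvable group $S=NA$, and its boundary is $N\cup\{\infty\}$. Most groups of this form are not symmetric, the best known examples being the Damek--Ricci spaces, for which $N$ is of $H$-type. In that setting the Poisson kernel was found by Damek \cite{D}, and positive eigenfunctions were described by Damek and Ricci \cite{DR}. Penney \cite{P} extended the theorem on distributions to harmonic functions of moderate growth on a large class of Heintze groups; see also \cite{DDJP}. Roncal and Thangavelu \cite{RT} characterised Poisson transforms of weighted $L^2$ functions through their holomorphic extensions, a theme continued in \cite{GKRT}. They also pointed out that the Helgason conjecture is open for general $NA$ groups.

In this paper we settle the problem for $NA$ groups of rank one and Iwasawa type. Let $E_s(S)$ be the space of all solutions of $\Delta_Su=(s^2-\rho^2)u$, where $\Re s\ge0$ and $\rho$ is defined in \eqref{lap}. Suppose that $N$ is a M\'etivier group; this class contains the $H$-type groups and many others. We prove in Theorem \ref{main} that every $u\in E_s(S)$ is the Poisson transform of a hyperfunction on the closed ball $\oN$ obtained by adding to $N$ a sphere at infinity. Restriction to $N$ gives an exact sequence
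\begin{equation}\label{exact}
0\longrightarrow\cO(N_\C)\longrightarrow E_s(S)\xrightarrow{\ \bv\ }\cB(N)\longrightarrow0,
\end{equation}
where $\cB(N)$ is the space of all Sato hyperfunctions on $N$. The entire functions on the left account for the point $\infty$. On a symmetric space, \eqref{exact} is the Helgason conjecture written in terms of the Bruhat decomposition. Unlike the original formulation, it makes sense on every group $S$. Theorem \ref{class} shows that it holds for all $s>0$ \textit{if and only if} $N$ is abelian or a M\'etivier group, with its standard dilations. Finally, the geodesic boundary of a Damek--Ricci space is in a natural way a compact semialgebraic set. By Theorem \ref{DRthm}, the Poisson transform maps the analytic functionals on this set onto $E_s(S)$, and it is injective only if $S$ is symmetric. We do not treat groups of higher rank, or metrics which are not of Iwasawa type.

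Green's formula pairs eigenfunctions with solutions defined near the boundary. This duality goes back to Grothendieck \cite{G}, and for symmetric spaces of rank one it is developed through analytic boundary germs in \cite{BLZ,BCMP}. The real issue is whether these solutions correspond to \textit{analytic} functions on the boundary, and this does not follow from negative curvature. We obtain it from two results. The first is the analyticity of the Green function up to the boundary, Proposition \ref{green}. Its proof uses an integral of the type studied in \cite{BGG}, and heat kernels as in \cite{GT}; it is a counterpart of M\'etivier's theorem on analytic hypoellipticity \cite{M}. The second is an estimate at infinity, Proposition \ref{infty}, which replaces the missing group $K$. The counterexamples follow the scheme of \cite{BG1,He,Ch}, in which a solution of a nonlinear eigenvalue problem is superposed over dilations. For groups of step at least three we solve that problem by a harmonic approximation for large $s$.

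The paper has four further sections. Section \ref{sec2} deals with the extension problem on M\'etivier groups, and Section \ref{sec3} with the eigenfunctions on their solvable extensions. Section \ref{sec4} is devoted to Damek--Ricci spaces. The remaining $NA$ groups are treated in Section \ref{sec5}.

\section{The extension problem on M\'etivier groups}\label{sec2}

\subsection{Solvable extensions of nilpotent groups}\label{setting}

Let $N$ be a simply connected nilpotent Lie group whose Lie algebra $\fn$ carries an inner product and a symmetric positive definite derivation $D$. The group $A=\R_+$ acts on $N$ by the automorphisms $a^D$, and $S=NA$ is the semidirect product. Choose an orthonormal basis of left invariant vector fields with $DX_j=\alpha_jX_j$, and declare $a\partial_a$ and the $a^{\alpha_j}X_j$ orthonormal. We say that $S$ is of \textit{rank one and Iwasawa type}. Its Laplace--Beltrami operator is
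\begin{equation}\label{lap}
\Delta_S=(a\partial_a)^2-2\rho\,a\partial_a+\sum_ja^{2\alpha_j}X_j^2,\qquad 2\rho=\sum_j\alpha_j.
\end{equation}
Rescaling the metric multiplies $D$ and $s$ by a constant. We always assume $\Re s\ge0$, which covers all eigenvalues, and we write $\sigma=\rho+s$.

Until the end of Section \ref{sec4} we suppose that $\fn=\fv\oplus\fz$, where $\fz$ is central and contains $[\fn,\fn]$, and that $D=\frac12$ on $\fv$ and $D=1$ on $\fz$. We also impose the \textit{M\'etivier condition}: the skew map $J_\zeta$ on $\fv$ given by $\langle J_\zeta x,x'\rangle=\langle\zeta,[x,x']\rangle$ is invertible for every nonzero $\zeta\in\fz$. The case $\fz=0$, the real hyperbolic space, is allowed. With $d=\dim\fv$ and $m=\dim\fz$ we have $4\rho=d+2m$, and the group law is
$$
(x,z)(x',z')=\big(x+x',z+z'+\tfrac12[x,x']\big).
$$
Let $\mathcal L=-\sum_{X_j\in\fv}X_j^2$ be the sublaplacian. A function $u=a^\sigma f$ belongs to $E_s(S)$ if and only if
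$$
Mf:=\big(a\partial_a^2+(2s+1)\partial_a-\mathcal L+a\Delta_z\big)f=0.
$$
After the substitution $a=y^2/4$ and a change of parameter, $M$ is the operator of the extension problem in \cite{RT}. In Sections \ref{sec2} and \ref{sec3} a \textit{solution} means a solution of $Mf=0$.

Put $\oS=N\times[0,\infty)$ and identify $N$ with $N\times\{0\}$. A function is called analytic on a subset of $\oS$ if it extends holomorphically to a complex neighbourhood of each point of that subset. For $p=(x,z,a)$ let
$$
\delta_rp=(rx,r^2z,r^2a),\qquad |p|=\Big(\big(a+\tfrac14|x|^2\big)^2+|z|^2\Big)^{1/4}.
$$
The operator $M$ lowers homogeneity by $2$, and the complex measure $d\mu=a^{2s}\,dn\,da$ is homogeneous of degree $4\sigma+2$. If $f$ and $g$ are smooth on $\oS$ and one of them has compact support, then
\begin{equation}\label{sym}
\int(fMg-gMf)\,d\mu=0,
\end{equation}
because the boundary term carries the factor $a^{2s+1}$.

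\subsection{Holomorphic properties of the Green function}

\begin{prop}\label{green}
There is a symmetric kernel $G(p,p')$, invariant under $N$ and homogeneous of degree $-4\sigma$, such that $MG(p,\cdot)=-\delta_p$ on $S$ with respect to $\mu$. It is analytic on the complement of the diagonal in $\oS\times\oS$. When $\Re s>0$,
\begin{equation}\label{mass}
2s\,a^{2s}\int_NG\big((n,a),(e,0)\big)\,dn=1.
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda_\zeta=(-J_\zeta^2)^{1/2}$. The Fourier transform in $z$ turns $M$ into the sum of a twisted Laplacian on $\fv$ and the Laguerre operator $a\partial_a^2+(2s+1)\partial_a-a|\zeta|^2$. By Mehler's formula \cite{Cy} and the Hille--Hardy formula \cite[(5.1.15)]{Sz}, their heat kernels with respect to $dx$ and $a^{2s}da$ are
\begin{align*}
h_\tau&=(4\pi\tau)^{-d/2}\det\Big(\frac{\tau\Lambda_\zeta}{\sinh\tau\Lambda_\zeta}\Big)^{1/2}e^{-\frac14\langle\Lambda_\zeta\coth(\tau\Lambda_\zeta)x,x\rangle},\\
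b_\tau&=e^{-(a+a')|\zeta|\coth\tau|\zeta|}\sum_{l=0}^\infty\frac{(aa')^l}{l!\,\Gamma(l+2s+1)}\Big(\frac{|\zeta|}{\sinh\tau|\zeta|}\Big)^{2s+1+2l}.
\end{align*}
Define $G((x,z,a),(e,a'))$ as the inverse Fourier transform in $\zeta$ of $\int_0^\infty h_\tau b_\tau\,d\tau$, and extend it by left invariance. For real $s>-1/4$ the integrand is dominated by its value at $\zeta=0$, whose integral is locally integrable, and $G$ is a fundamental solution. Since $|\Gamma(l+2s+1)|\ge c_s\Gamma(l+2\Re s+1)$, this remains true for complex $s$ by analytic continuation. Symmetry, homogeneity and \eqref{mass} can be read off from the formulas. Where $aa'>0$, analyticity off the diagonal follows from ellipticity.

Substitute $\eta=\tau\zeta$ and integrate in $\tau$. For $(x,a-a')\ne0$ this gives
\begin{equation}\label{series}
G=c\sum_{l=0}^\infty\frac{\Gamma(2\sigma+2l)\,(aa')^l}{l!\,\Gamma(l+2s+1)}\int_\fz W(\eta)\,w(\eta)^{2s+1+2l}F(\eta)^{-2\sigma-2l}\,d\eta,
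\end{equation}
where $w=|\eta|/\sinh|\eta|$, $W=\det(\Lambda_\eta/\sinh\Lambda_\eta)^{1/2}$ and
$$
F(\eta)=\tfrac14\langle\Lambda_\eta\coth(\Lambda_\eta)x,x\rangle+(a+a')|\eta|\coth|\eta|-i\langle\eta,z\rangle .
$$
The interchanges are justified because the quotient of Gamma factors is $O(4^ll^C)$ and $\Re F\ge\frac14|x|^2+a+a'>2\sqrt{aa'}$.

We continue the integrand to the region $\eta=\xi+i\xi'$, $|\xi'|<\varepsilon\langle\xi\rangle$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The functions $\sqrt t\coth\sqrt t$ and $\log(\sqrt t/\sinh\sqrt t)$ are holomorphic off $(-\infty,-\pi^2]$. By the M\'etivier condition the symmetric matrix $-J_\xi^2$ has its spectrum in an interval $[c|\xi|^2,C|\xi|^2]$, and it differs from $-J_\eta^2$ by $O(\varepsilon\langle\xi\rangle^2)$. We may thus apply the holomorphic functional calculus along a contour whose distance from this interval is a small multiple of $\langle\xi\rangle^2$. For small $\varepsilon$ we find that $W$ and $w$ are holomorphic and bounded, that $w^{2s+1}$ decays exponentially, and that $\Lambda_\eta\coth\Lambda_\eta$ and $|\eta|\coth|\eta|$ are holomorphic and $O(\langle\xi\rangle)$. By Cauchy's estimates the last two functions have bounded gradients, after $\varepsilon$ is halved.

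Fix a real point $(x_0,z_0,a_0,a_0')\ne0$ with $a_0a_0'=0$. Let $\nu=z_0/|z_0|$, or $\nu=0$ if $z_0=0$. For real $\xi$ the M\'etivier condition gives $\Re F(\xi)\ge c\langle\xi\rangle(|x|^2+a+a')$. Hence, for all sufficiently small $\varepsilon'\ge0$,
$$
\Re F\big(\xi+i\varepsilon'\langle\xi\rangle\nu\big)\ge\langle\xi\rangle\Big(\frac c2(|x|^2+a+a')+\varepsilon'\langle\nu,z\rangle\Big).
$$
At real points close to the chosen one we can therefore move each integral in \eqref{series} to the contour $\xi+i\varepsilon'\langle\xi\rangle\nu$, with a fixed $\varepsilon'>0$. A complex perturbation of $(x,z,a,a')$ of size $\delta$ changes $F$ by $O(\delta\langle\xi\rangle)$. So on a complex neighbourhood of the chosen point we have $\Re F\ge c'\langle\xi\rangle$ along this contour. As $a_0a_0'=0$, we can also arrange that $|4aa'w^2/F^2|\le\frac12$. The series then converges uniformly and gives the holomorphic extension.
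\end{proof}

We record two forms of Green's representation formula. Let $g$ be smooth on $\oS$, with $g=O(|p|^{-4\Re\sigma})$ at infinity and $Mg$ compactly supported. Then
\begin{equation}\label{rep1}
g(p)=-\int G(p,p')\,Mg(p')\,d\mu(p'),\qquad p\in\oS\setminus\supp Mg.
\end{equation}
If $g$ has compact support and $p\in S$, split $g$ into a part supported in $S$ and a part vanishing near $p$, and use Proposition \ref{green} and \eqref{sym}. Boundary points follow by continuity. In general, apply this case to $\chi_Rg$, where $\chi_R=\chi\circ\delta_{1/R}$ is a cutoff. The commutator $[M,\chi_R]$ is antisymmetric for $\mu$, so the additional term is $\int g\,[M,\chi_R]G(p,\cdot)\,d\mu$. By homogeneity it is $O(R^{-4\Re\sigma})$, and \eqref{rep1} follows.

Next let $\chi$ be smooth on $\oS$ and constant outside a compact set. Let $f$ be a solution which is smooth on $\oS$ near $\supp\chi$, with $\chi f=O(|p|^{-4\Re\sigma})$. Taking $g=\chi f$ and transposing the commutator, we get
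\begin{equation}\label{rep2}
\chi(p)f(p)=\int f\,[M,\chi]G(p,\cdot)\,d\mu,\qquad p\in\oS\setminus\supp d\chi.
\end{equation}

\subsection{Holomorphic extensions of boundary data}

The first lemma is a case of the Fuchsian Cauchy--Kovalevskaya theorem \cite{BG2}.

\begin{lem}\label{CK}
An analytic solution near a point of $N$ is determined by its values at $a=0$. Given open sets $\Omega'\Subset\Omega\subset N_\C$, there are $c,C>0$ such that each bounded $\varphi\in\cO(\Omega)$ is the value at $a=0$ of a holomorphic solution $E\varphi$ on $\Omega'\times\{|a|<c\}$, with $|E\varphi|\le C\sup|\varphi|$. If $\varphi$ is entire, so is $E\varphi$.
\end{lem}

\begin{proof}
The series $\sum a^l\varphi_l$ is a solution exactly when
\begin{equation}\label{rec}
l(l+2s)\varphi_l=\mathcal L\varphi_{l-1}-\Delta_z\varphi_{l-2},\qquad l\ge1,\quad\varphi_{-1}=0.
\end{equation}
This gives uniqueness. Since $|l+2s|\ge l$, the function $\varphi_l$ is a sum of at most $2^l$ terms, each a product of $j\le l$ second order operators applied to $\varphi_0=\varphi$, with a coefficient of modulus at most $(j!)^{-2}$. By Cauchy's estimates such a product is at most $(Cj)^{2j}\sup|\varphi|$ on $\Omega'$. Hence $|\varphi_l|\le C^l\sup|\varphi|$. For the last assertion, apply this to $\varphi\circ\delta_r$ and let $r\to\infty$.
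\end{proof}

We need a similar statement at infinity. Write $\Pi(p,n)=G(p,(n,0))$, and put
$$
\Sigma_+=\{p\in\oS:|p|=1\},\qquad\Sigma=\Sigma_+\cap N.
$$
Let $Y$ be a linear combination of the operators $\partial_x^\alpha\partial_z^\beta$ with $|\alpha|+2|\beta|=j$. Then $f_Y(p)=Y_n\Pi(p,n)|_{n=e}$ is an analytic solution on $\oS\setminus\{e\}$, homogeneous of degree $-4\sigma-j$. We denote by $V_j$ the finite dimensional space formed by the restrictions of these functions to $N\setminus\{e\}$.

\begin{prop}\label{infty}
There are a complex neighbourhood $U$ of $\Sigma_+$ and a constant $C$, both independent of $j$ and $Y$, such that $f_Y$ extends holomorphically to $U$ and
$$
\sup_U|f_Y|\le C^{j+1}\sup_\Sigma|f_Y|.
$$
\end{prop}

\begin{proof}
Let $m_+=\sup_{\Sigma_+}|f_Y|$ and $m_0=\sup_\Sigma|f_Y|$. Use \eqref{rep2} with a cutoff supported in $\frac14\le|p|\le4$ and equal to $1$ on $\frac12\le|p|\le2$. By Proposition \ref{green} and homogeneity, $f_Y$ extends to a fixed connected complex neighbourhood $U$ of $\Sigma_+$, and
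\begin{equation}\label{apriori}
\sup_U|f_Y|\le C^{j+1}m_+.
\end{equation}
We now use the two constants theorem \cite[Section 4.5]{Kl} in the following form. If $\Omega\subset\C^l$ is a domain, $\Omega_0\subset\Omega$ contains a nonempty open subset of $\R^l$, and $\Omega_1\subset\Omega$ is compact, then there is $\vartheta\in(0,1)$ such that
$$
\sup_{\Omega_1}|F|\le\big(\sup_{\Omega_0}|F|\big)^{\vartheta}\big(\sup_\Omega|F|\big)^{1-\vartheta}
$$
for all bounded holomorphic $F$ on $\Omega$.

Fix $n_0\in\Sigma$. On a real neighbourhood of $n_0$ in $N$ we have $|f_Y|\le C^{j+1}m_0$, by homogeneity. The two constants theorem in $N_\C$ and \eqref{apriori} give
$$
|f_Y|\le C^{j+1}m_0^{\vartheta}m_+^{1-\vartheta}
$$
on a fixed neighbourhood of $n_0$ in $N_\C$. By Lemma \ref{CK}, a bound of the same form holds on a fixed neighbourhood of $(n_0,0)$ in $N_\C\times\C$. A second application of the theorem, this time in $U$, yields $m_+\le C^{j+1}m_0^{\vartheta'}m_+^{1-\vartheta'}$ with $\vartheta'>0$ independent of $j$. Thus $m_+\le C^{(j+1)/\vartheta'}m_0$, and we conclude by \eqref{apriori}.
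\end{proof}

\section{Eigenfunctions on solvable extensions of M\'etivier groups}\label{sec3}

\subsection{Certain spaces of analytic functions}

Write $n=\delta_{1/r}\omega$ with $r>0$ and $\omega\in\Sigma$. Adding the sphere $r=0$ to $N$, we obtain a compact real analytic manifold with boundary, denoted by $\oN$. Allowing $r<0$ places $\oN$ inside an open analytic manifold. A \textit{hyperfunction on $\oN$} is a continuous linear functional on the space $\cA(\oN)$ of functions analytic up to the boundary. Equivalently, it is a hyperfunction on the larger manifold with support in $\oN$. We refer to \cite[Chapter 9]{Ho} for supports and for the flabbiness of the sheaf of hyperfunctions.

Let $B=N\cup\{\infty\}$. For a compact set $K\subset B$, let $\overline K$ be its preimage in $\oN$.

\begin{defn}
The space $\cA_s(K)$ consists of the germs $\varphi$ such that $(1+|n|^4)^\sigma\varphi$ is analytic near $\overline K$, subject to the following condition when $\infty\in K$. Expanding in powers of $r$, we can write $\varphi=\sum_{j\ge0}\psi_j$ for large $|n|$, with $\psi_j$ homogeneous of degree $-4\sigma-j$. We require that $\psi_j\in V_j$ for all $j$.
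\end{defn}

For $K\subset N$ this is the usual space of analytic germs. In general it is a closed subspace of the space of analytic germs near $\overline K$, because each $V_j$ has finite dimension. It is therefore a DFS space \cite{Ko}. In particular it is reflexive, its strong dual is a Fr\'echet space, and a linear functional which is bounded on bounded sets is continuous. A set is bounded when its elements, multiplied by $(1+|n|^4)^\sigma$, are holomorphic and uniformly bounded on one complex neighbourhood of $\overline K$.

\begin{lem}\label{germs}
Let $K\subset B$ be compact.
\begin{enumerate}
\item The map $p\mapsto\Pi(p,\cdot)$ is analytic from $\oS\setminus K$ to $\cA_s(K)$. If $\infty\notin K$ it is $O(|p|^{-4\Re\sigma})$ at infinity. If $K=\{\infty\}$ it extends holomorphically to $N_\C\times\C$.
\item Each $\varphi\in\cA_s(K)$ is the boundary value of a unique germ of an analytic solution $E\varphi$ near $K$ in $\oS\cup\{\infty\}$. If $\infty\in K$, then $E\varphi=O(|p|^{-4\Re\sigma})$. For $\varphi$ in a bounded set, the neighbourhood and the local bounds for $E\varphi$ and its derivatives are uniform.
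\end{enumerate}
\end{lem}

\begin{proof}
By homogeneity,
\begin{equation}\label{atinf}
\Pi(p,\delta_{1/r}\omega)=r^{4\sigma}\,\Pi(\delta_rp,\omega).
\end{equation}
By Proposition \ref{green}, $\Pi(\delta_rp,\omega)$ is holomorphic near $r=0$, uniformly for $p$ in any bounded subset of $N_\C\times\C$. The coefficient of $r^j$ is a combination of the Taylor coefficients of homogeneous degree $j$ of $\Pi(\cdot,\omega)$ at the origin. By \eqref{rec} and the symmetry of $G$, it belongs to $V_j$ as a function of $\omega$. The rest of (1) follows from Proposition \ref{green} and homogeneity.

Near finite points, (2) is Lemma \ref{CK}. Suppose that $\infty\in K$ and write $\psi_j=f_{Y_j}|_N$. Cauchy's estimates in $r$ give $\sup_\Sigma|\psi_j|\le CR^j$, uniformly on bounded sets. By Proposition \ref{infty}, the series $\sum f_{Y_j}$ converges to an analytic solution for $|p|>C'R$, with the required bounds. These local solutions fit together by the uniqueness in Lemma \ref{CK}.
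\end{proof}

\subsection{Solutions with a prescribed singular set}

\begin{defn}
A solution $f$ on $S$ is \textit{regular} at $n\in N$ if it extends analytically across $(n,0)$. It is regular at $\infty$ if it is regular at all $n$ with $|n|$ large and $f=O(|p|^{-4\Re\sigma})$ at infinity. We denote by $\cE(K)$ the space of solutions on $S$ which are regular at every point of $B\setminus K$.
\end{defn}

\begin{prop}\label{dual}
For every compact set $K\subset B$, the formula $f(p)=\langle T,\Pi(p,\cdot)\rangle$ defines a bijection $T\mapsto f$ from $\cA_s(K)'$ onto $\cE(K)$.
\end{prop}

\begin{proof}
By Lemma \ref{germs}(1), $f$ belongs to $\cE(K)$. Given $\varphi\in\cA_s(K)$, choose a smooth function $\chi$ on $\oS$ which equals $1$ near $K$, is constant near $\infty$, and is supported in the domain of $E\varphi$. If $\infty\notin K$ we take it with compact support. Then
$$
g_\varphi=-M(\chi E\varphi)
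$$
is smooth and has compact support in $\oS\setminus K$. Applying \eqref{rep1} at the boundary points near $K$, we obtain
$$
\varphi=\int g_\varphi(p)\,\Pi(p,\cdot)\,d\mu(p).
$$
The integral converges in $\cA_s(K)$ by Lemma \ref{germs}(1). Hence $\langle T,\varphi\rangle=\int fg_\varphi\,d\mu$, and this proves injectivity.

Conversely, let $f\in\cE(K)$ and \textit{define} $\langle T,\varphi\rangle=\int fg_\varphi\,d\mu$. Changing $\chi$ changes $\chi E\varphi$ by a smooth function with compact support in $\oS\setminus K$. By \eqref{sym}, this does not affect the integral. So $T$ is well defined and linear. By Lemma \ref{germs}(2) it is bounded on bounded sets, and hence continuous. For $p\in S$ and $\varphi=\Pi(p,\cdot)$ we have $E\varphi=G(p,\cdot)$, and we can take $\chi=0$ near $p$. Then
$$
\langle T,\Pi(p,\cdot)\rangle=\int f\,[M,1-\chi]G(p,\cdot)\,d\mu=f(p),
$$
by \eqref{rep2} with $1-\chi$ in place of $\chi$. That formula applies because $f$ is regular off $K$.
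\end{proof}

When $\Re s>0$, regularity already follows from the vanishing of a limit.

\begin{lem}\label{reflect}
Let $\Re s>0$ and let $f$ be a solution on $S$. If $a^{2s}f(\cdot,a)\to0$ uniformly near $n_0\in N$ as $a\to0$, then $f$ is regular at $n_0$.
\end{lem}

\begin{proof}
Interior estimates for the left invariant elliptic operator $\Delta_S$ show that $a^{2s+1}\partial_af\to0$ as well, on a smaller neighbourhood. Let $\chi$ be a cutoff with small support which equals $1$ near $(n_0,0)$, and let $p\in S$ be close to this point. Apply Green's formula on $\{a>\varepsilon\}$ to $f$ and $\chi G(p,\cdot)$. The boundary term is bounded by a multiple of $\varepsilon^{2\Re s+1}\sup(|f|+|\partial_af|)$, the supremum being taken over $\supp\chi\cap\{a=\varepsilon\}$. It tends to $0$, so \eqref{rep2} holds. The density $f\,d\mu$ is bounded on $\supp\chi$, so by Proposition \ref{green} the right side of \eqref{rep2} is analytic near $(n_0,0)$.
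\end{proof}

\subsection{Hyperfunction boundary values of eigenfunctions of $\Delta_S$}

We normalise the Poisson kernel by
$$
\mathcal P_s(p,n)=a^\sigma(1+|n|^4)^\sigma\,\Pi(p,n),\qquad p=(x,z,a)\in S.
$$
By \eqref{atinf} it is analytic on $S\times\oN$. We can now prove the Helgason conjecture for $S$.

\begin{thm}\label{main}
Let $N$ be abelian or a M\'etivier group, as in Subsection \ref{setting}, and let $\Re s\ge0$.
\begin{enumerate}
\item A function $u$ belongs to $E_s(S)$ if and only if
$$
u(p)=\langle T,\mathcal P_s(p,\cdot)\rangle
$$
for some hyperfunction $T$ on $\oN$. Moreover, the kernel $a^\sigma\Pi$ defines a topological isomorphism from $\cA_s(B)'$ onto $E_s(S)$.
\item The hyperfunction $\bv u=(1+|n|^4)^\sigma T|_N$ depends only on $u$. It vanishes on an open set $\Omega\subset N$ if and only if $a^{-\sigma}u$ extends analytically across $\Omega$.
\item The sequence \eqref{exact} is exact, its first map being $\varphi\mapsto a^\sigma E\varphi$. In particular, if $\bv u=0$, then $a^{-\sigma}u$ extends to an entire function on $N_\C\times\C$.
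\item If $\Re s>0$ and $a^{s-\rho}u(\cdot,a)\to F$ locally uniformly on $\Omega$ as $a\to0$, then $\bv u=2sF$ on $\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Throughout the proof $f=a^{-\sigma}u$ and $K_R=\{|n|\ge R\}\cup\{\infty\}$.

(1) Proposition \ref{dual} with $K=B$ gives a continuous bijection between the Fr\'echet spaces $\cA_s(B)'$ and $E_s(S)$, hence a topological isomorphism. Since $(1+|n|^4)^\sigma\cA_s(B)$ is a closed subspace of $\cA(\oN)$, the Hahn--Banach theorem provides $T$. The converse is clear.

(2) Fix $n_0\in N$ and $R>|n_0|$. By flabbiness $T=T_1+T_2$, where $T_1$ is supported in $\{|n|\le R\}$ and $T_2$ in $\overline{K_R}$. Accordingly $f=f_1+f_2$, and $f_2\in\cE(K_R)$ is regular at $n_0$. If $n_0\notin\supp T_1$, then $f_1$ is regular at $n_0$. Conversely, suppose that $f_1$ is regular at $n_0$. Then $f_1\in\cE(K)$ for a compact subset $K$ of $\{|n|\le R\}$ which does not contain $n_0$. By Proposition \ref{dual} it is the transform of a functional carried by $K$. By the injectivity in the same proposition for the ball $\{|n|\le R\}$, this functional is $(1+|n|^4)^\sigma T_1$. Thus $T$ vanishes near $n_0$ if and only if $f$ is regular at $n_0$. The case $u=0$ shows that $\bv u$ is well defined.

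(3) By (2), $\bv u=0$ means that $f\in\cE(\{\infty\})$. In this case $f$ is entire, by Proposition \ref{dual} and Lemma \ref{germs}(1), and so $f=E\varphi$ with $\varphi=f(\cdot,0)$. Conversely, Lemma \ref{CK} shows that $E\varphi\in\cE(\{\infty\})$ for every entire $\varphi$.

To prove surjectivity, write a given element of $\cB(N)$ as a locally finite sum $\sum_{j\ge0}H_j$, where $H_j$ is supported in $\{j\le|n|\le j+1\}$. The restriction map $\cA_s(K_j)\to\cA_s(\{\infty\})$ is injective, by analytic continuation. By reflexivity, $\cA_s(\{\infty\})'$ is therefore dense in the Fr\'echet space $\cA_s(K_j)'$. Choose $H_j'\in\cA_s(\{\infty\})'$ such that $H_j-H_j'$ is within $2^{-j}$ of zero in each of the spaces $\cA_s(K_i)'$, $i\le j$, for fixed translation invariant metrics. Then $\sum_{j\ge i}(H_j-H_j')$ converges in $\cA_s(K_i)'$ for every $i\ge0$. Let $f$ be the transform of the full series. It differs from the transform of $H_0+\dots+H_{i-1}$ by an element of $\cE(K_i)$. By (2), $\bv(a^\sigma f)=\sum H_j$ on $\{|n|<i\}$, and $i$ is arbitrary.

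(4) Given $n_0\in\Omega$, choose $F_0\in C_c(\Omega)$ equal to $F$ near $n_0$, and put $f_0=2s\int_N\Pi(\cdot,n)F_0(n)\,dn$. By homogeneity and \eqref{mass}, the kernel $2s\,a^{2s}\Pi$ is an approximate identity, so $a^{2s}f_0\to F_0$ uniformly. By Lemma \ref{reflect}, $f-f_0$ is regular at $n_0$. Hence $\bv u=2sF_0$ near $n_0$.
\end{proof}

Part (3) also shows that distributions on $N$ do not suffice to describe $E_s(S)$. Arbitrary hyperfunctions are needed, together with the contribution of $\infty$.

\section{Eigenfunctions on Damek--Ricci spaces}\label{sec4}

In this section $m\ge1$ and $N$ is of $H$-type, that is, $J_\zeta^2=-|\zeta|^2I$. We show that the sphere at infinity of $\oN$ can then be collapsed to a point, so that the representation takes place on the geodesic boundary $\partial S=B$.

On functions of $b=a+\frac14|x|^2$ and $z$, the operator $M$ reduces to $b(\partial_b^2+\Delta_z)+(2s+1+d/2)\partial_b$. It thus annihilates $|p|^{-4\sigma}$, which therefore lies in $\cE(\{e\})$. The corresponding functional in Proposition \ref{dual} is invariant under dilations, so it is a multiple of the Dirac measure. Consequently
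$$
\Pi(p,n)=c_s\,q_p(n)^{-\sigma},\qquad q_p(n)=|n^{-1}p|^4,\qquad c_s\ne0.
$$
With $o=(e,1)$, the usual Poisson kernel \cite{D,DR} is $(a\,q_o/q_p)^\sigma$.

The polynomials $q_p$, $p\in S$, span a finite dimensional space $\mathcal Q$. It is invariant under left translations and contains $q(n)=|n|^4$. Applying right invariant vector fields to $q$, we see that it also contains $1$ and the coordinates of $x$ and $z$. The quotients by $q_o$ of the elements of a basis of $\mathcal Q$ define a map $\iota:N\to\R^l$, which is an analytic embedding. Each $q_p/q_o$ is analytic on $\oN$ and equals $1$ on the sphere at infinity. Hence $\iota$ extends to a homeomorphism of $\partial S$ onto a compact semialgebraic set, which does not depend on $s$.

\begin{defn}
We denote by $\cA(\partial S)$ the algebra of functions $F\circ\iota$, where $F$ is real analytic near $\iota(\partial S)$, with the quotient topology.
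\end{defn}

This algebra contains the kernels $(a\,q_o/q_p)^\sigma$, and it is continuously included in $\cA(\oN)$.

\begin{thm}\label{DRthm}
Let $S$ be a Damek--Ricci space and let $\Re s\ge0$. The Poisson transform
$$
\cA(\partial S)'\longrightarrow E_s(S),\qquad T\longmapsto\big\langle T,(a\,q_o/q_p)^\sigma\big\rangle,
$$
is surjective. It is injective if and only if $S$ is a symmetric space.
\end{thm}

\begin{proof}
The kernel differs from $\mathcal P_s$ by a factor which is independent of $p$, analytic on $\oN$ and nowhere zero. So surjectivity follows from Theorem \ref{main}(1), by restricting functionals to $\cA(\partial S)$.

If $S$ is symmetric, the functions $a\,q_o/q_p$ are analytic on the boundary sphere and are permuted by the isotropy group of $o$, which is transitive on that sphere. So $\iota$ is analytic and equivariant, and it is an immersion everywhere because it is one on $N$. Thus $\cA(\partial S)$ is the usual space of analytic functions, and injectivity is known \cite{KKMOOT}.

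Conversely, assume that the transform is injective. The kernels then span a dense subspace of $\cA(\partial S)$. Since $\cA_s(B)$ is closed, it follows that
\begin{equation}\label{incl}
q_o^{-\sigma}\cA(\partial S)\subset\cA_s(B).
\end{equation}
For a unit vector $X\in\fv$, let $\widetilde X$ be the corresponding right invariant vector field, and let $P_X$ be the orthogonal projection of $\fv$ onto $\R X\oplus J_\fz X$. A direct calculation gives
$$
\widetilde Xq=\langle y,X\rangle,\qquad\widetilde X^2q=\tfrac14|x|^2+\tfrac12|P_Xx|^2,\qquad\text{where } y=\big(\tfrac14|x|^2-J_z\big)x.
$$
Both polynomials belong to $\mathcal Q$. For any quadratic form $\Phi$ on $\fv$ and linear form $\lambda$ on $\fz$, the functions $\Phi(y)/q_o^2$, $\lambda(z)/q_o$ and $\widetilde X^2q/q_o$ thus belong to $\cA(\partial S)$. Taking leading terms at infinity in \eqref{incl}, we find that $V_2$ contains
$$
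q^{-\sigma-2}\big(\Phi(y)+q\,\lambda(z)\big)\qquad\text{and}\qquad q^{-\sigma-1}\widetilde X^2q.
$$
The first expression vanishes only if $\lambda=0$ and $\Phi=0$, as one sees by setting $x=0$ and then $z=0$. These functions therefore form a space of dimension $d(d+1)/2+m$. By its definition $V_2$ has at most this dimension, so they exhaust it. Hence
$$
q\,\widetilde X^2q=\Phi(y)+q\,\lambda(z)
$$
for some $\Phi$ and $\lambda$. Setting $x=0$ gives $\lambda=0$, and setting $z=0$ gives $\Phi(x)=\frac14|x|^2+\frac12|P_Xx|^2$. Since $|y|^2=q|x|^2$, we are left with $|P_Xy|^2=q\,|P_Xx|^2$. In particular $P_Xx=0$ implies $P_XJ_zx=0$. As $J_z$ is skew, $\R X\oplus J_\fz X$ is invariant under all the maps $J_z$. This is the $J^2$ condition, which by \cite{CDKR} holds if and only if $S$ is symmetric.
\end{proof}

\section{Extension to general $NA$ groups}\label{sec5}

We now let $S$ be any group of rank one and Iwasawa type, and we take $s>0$. The following definition expresses \eqref{exact} without reference to an analytic structure at $\infty$.

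\begin{defn}\label{HP}
The group $S$ has the \textit{Helgason property} at $s$ if there is a linear surjection $\bv:E_s(S)\to\cB(N)$ satisfying two conditions.
\begin{enumerate}
\item If $a^{s-\rho}u(\cdot,a)\to F$ locally uniformly as $a\to0$, then $\bv u$ is a fixed nonzero multiple of $F$.
\item We have $\bv u=0$ if and only if the functions $a^{-\sigma}u(\cdot,a)$ extend to $N_\C$ and converge in $\cO(N_\C)$ as $a\to0$. The limit is a bijection from $\ker\bv$ onto $\cO(N_\C)$.
\end{enumerate}
\end{defn}

\subsection{Eigenfunctions without analytic boundary data}

Put $a=e^t$ and $u=e^{\rho t}w$. The eigenvalue equation becomes
\begin{equation}\label{weq}
\big(\partial_t^2+L_t-s^2\big)w=0,\qquad L_t=\sum_je^{2\alpha_jt}X_j^2.
\end{equation}

\begin{lem}\label{crit}
Let $\theta$ and $Z$ be eigenvectors of $D$ with eigenvalues $\alpha<\beta$. Suppose that \eqref{weq} has a solution such that
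$$
|w(n,t)|\le Ce^{C|\langle\theta,\log n\rangle|},\qquad w(\exp zZ,t)=e^{iz}w(e,t),\qquad w(e,t_0)\ne0
$$
for some $t_0$ and all $n\in N$ and $t,z\in\R$. Then $S$ does not have the Helgason property at $s$.
\end{lem}

\begin{proof}
Choose $\gamma$ with $\alpha/\beta<\gamma<1$, let $\tau_k=\beta^{-1}\log k$, and set
$$
U(n,t)=\sum_{k=1}^\infty e^{-k^\gamma}w\big(e^{\tau_kD}n,t+\tau_k\big).
$$
The $k$-th term is a solution of \eqref{weq}, bounded by $C\exp(-k^\gamma+Ck^{\alpha/\beta}|\langle\theta,\log n\rangle|)$. So $U$ is a solution which is bounded uniformly in $t$, for $n$ in any compact set. The eigenfunction $u=e^{\rho t}U$ thus satisfies $a^{s-\rho}u\to0$. If the Helgason property held, the function
$$
U(\exp zZ,t)=\sum_{k=1}^\infty e^{-k^\gamma}w(e,t+\tau_k)\,e^{ikz}
$$
would be holomorphic and bounded for $|\operatorname{Im}z|\le1$, uniformly as $t\to-\infty$. Its $k$-th Fourier coefficient would be $O(e^{-k})$, with the same uniformity. The choice $t=t_0-\tau_k$ gives $e^{-k^\gamma}|w(e,t_0)|\le Ce^{-k}$ for large $k$, which is false.
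\end{proof}

In two cases the function $w$ comes from an ordinary differential equation. For $0<\alpha<\beta$ and $s>0$, minimise $\int(|v'|^2+(s^2+e^{2\beta t})|v|^2)\,dt$ subject to $\int e^{2\alpha t}|v|^2dt=1$. The constraint is compact with respect to the energy, so there is a minimiser. We obtain $\lambda>0$ and a nonzero bounded function $v$ with
\begin{equation}\label{ode}
v''+\big(\lambda e^{2\alpha t}-e^{2\beta t}-s^2\big)v=0.
\end{equation}

Suppose first that $D$ has two distinct eigenvalues $\alpha<\beta$ on $[\fn,\fn]^\perp$, with unit eigenvectors $\theta$ and $Z$. Then Lemma \ref{crit} applies to
\begin{equation}\label{w1}
w=v(t)\exp\big(\sqrt\lambda\,\langle\theta,\log n\rangle+i\langle Z,\log n\rangle\big).
\end{equation}

Otherwise $D$ is scalar on $\fv_1=[\fn,\fn]^\perp$, which generates $\fn$. After rescaling, $\fn=\fv_1\oplus\fv_2\oplus\cdots$ is stratified, with orthogonal layers and $D=j$ on $\fv_j$. Let $x$ and $z$ be the components of $\log n$ in $\fv_1$ and $\fv_2$, and define $J_\zeta$ and $\Lambda_\zeta$ for $\zeta\in\fv_2$ as before. Suppose that $J_\zeta\theta=0$ for some unit vectors $\zeta\in\fv_2$ and $\theta\in\fv_1$. Take $v$ from \eqref{ode} with $\alpha=1$ and $\beta=2$, and let
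\begin{equation}\label{w2}
w=v(t)\exp\big(i\langle\zeta,z\rangle-\tfrac14\langle\Lambda_\zeta x,x\rangle+\nu\langle\theta,x\rangle\big),\qquad\nu^2=\lambda+\tfrac12\operatorname{tr}\Lambda_\zeta.
\end{equation}
The Gaussian is the ground state of the twisted Laplacian, so $L_tw=(\lambda e^{2t}-e^{4t})w$. Again Lemma \ref{crit} applies, with $Z=\zeta$.

\subsection{Groups of step at least three}

The remaining case leads to an eigenvalue problem which is not self-adjoint.

\begin{prop}\label{step3}
Let $\fn$ be stratified as above, with $\fv_3\ne0$ and $\dim\fv_2<\dim\fv_1$. Then the hypothesis of Lemma \ref{crit} is satisfied for all sufficiently large $s$.
\end{prop}

\begin{proof}
Fix a unit vector $\zeta\in\fv_3$ and regard it as a linear form on $\fn$. The space
$$
\mathfrak k=\{X\in\fv_1:\zeta([X,\fv_2])=0\}
$$
is nonzero, by the assumption on the dimensions. Let $\theta\in\mathfrak k$ be a unit vector, and let $W$ be the orthogonal complement of $\mathfrak k$ in $\fv_1$. The ideal $\mathfrak p=\mathfrak k\oplus\fv_2\oplus\fv_3\oplus\cdots$ satisfies $\zeta([\mathfrak p,\mathfrak p])=0$. For $h>0$, let $\pi$ be the unitary representation of $N$ on $L^2(W)$ induced from the character $e^{i\zeta/h}$ of $\exp\mathfrak p$. In the variable $y\in W$,
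$$
d\pi(Y)=\partial_Y+\frac ihA_Y(y)\quad(Y\in W),\qquad d\pi(X)=\frac ih\zeta\big(e^{\operatorname{ad}y}X\big)\quad(X\in\mathfrak p),
$$
where $A_Y$ is a real quadratic form, by the Campbell--Hausdorff formula and the grading. In particular $d\pi(X)=iP_X(y)/h$ for $X\in\mathfrak k$, where $P_X$ is a real quadratic form. The sum of $d\pi(X)^2$ over an orthonormal basis of $\fv_2$ is $-R(y)/h^2$, with $R$ a positive definite quadratic form. The corresponding sum for $\fv_3$ is $-1/h^2$, and the higher layers act trivially.

We twist $\pi$ by a character, putting $\pi_\nu(n)=e^{\nu\langle\theta,\log n\rangle}\pi(n)$, and look for a nonzero solution $v(y,t)$ of
\begin{equation}\label{veq}
\big(-\partial_t^2-d\pi_\nu(L_t)+s^2\big)v=0.
\end{equation}
Let $s=\sqrt2/h$ and $\nu=h^{-1}\sqrt{3+h\kappa}$, where $\kappa\in\C$ is to be chosen in a fixed bounded set. Replace $(y,t)$ by $\sqrt h\,(y,t)$, multiply by $h$, and write $\tau=\sqrt h\,t$. The operator in \eqref{veq} becomes
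$$
T_h(\kappa)=-\partial_t^2-e^{2\tau}\sum_Y\big(\partial_Y+i\sqrt h\,A_Y\big)^2+U_h-e^{2\tau}\big(2i\sqrt{3+h\kappa}\,P_\theta+\kappa\big),
$$
where
$$
U_h=h\,e^{2\tau}\sum_XP_X^2+e^{4\tau}R+h^{-1}(e^{2\tau}-1)^2(e^{2\tau}+2),
$$
and $Y$ and $X$ run over orthonormal bases of $W$ and $\mathfrak k$. As $h\to0$, the coefficients converge locally uniformly to those of $T_0-\kappa$, where
$$
T_0=-\partial_t^2+12t^2-\Delta_y+R(y)-2\sqrt3\,iP_\theta(y).
$$
This is a sectorial operator with compact resolvent. It has the eigenfunction $\exp(-\sqrt3\,t^2-\frac12\langle\Omega y,y\rangle)$, where $\Omega$ is the principal square root of the symmetric matrix of $R-2\sqrt3\,iP_\theta$; the real part of $\Omega$ is positive definite because that of $\Omega^2$ is. Let $\kappa_0$ be the eigenvalue, and let $\mathbb D$ be a closed disc centred at $\kappa_0$ whose boundary contains no eigenvalue of $T_0$.

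We have the estimates
\begin{equation}\label{pot}
U_h\ge c\min\big(|y|^2+t^2,h^{-1}\big),\qquad e^{2\tau}|P_\theta|\le CU_h,\qquad e^{2\tau}\le C+ChU_h.
\end{equation}
For the first, distinguish the regions $|\tau|\le1$ and $|\tau|>1$. For the second, use $|P_\theta|\le CR$ when $\tau\ge-1$, and $|P_\theta|\le hP_\theta^2+h^{-1}$ when $\tau<-1$. The third is clear.

Let $Q_h$ be the closure of the nonnegative quadratic form given on $C_c^\infty(W\times\R)$ by the first three terms of $T_h(\kappa)$. Since $\operatorname{Im}\sqrt{3+h\kappa}=O(h)$, \eqref{pot} shows that the form of $T_h(\kappa)$ is bounded by a multiple of $Q_h+\|\cdot\|^2$, and that there is $C_0$ with
$$
\Re\big\langle(T_h(\kappa)+C_0)f,f\big\rangle\ge\tfrac12Q_h[f]+\|f\|^2
$$
for all small $h$ and all $\kappa\in\mathbb D$. By the Lax--Milgram lemma, $G_h(\kappa)=(T_h(\kappa)+C_0)^{-1}$ exists and is holomorphic in $\kappa$.

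We claim that $G_h(\kappa)$ converges to $G_0(\kappa)=(T_0-\kappa+C_0)^{-1}$ in operator norm, uniformly on $\mathbb D$. Let $h\to0$, $\kappa_h\to\kappa$, and $g_h\to g$ weakly in $L^2$. The functions $f_h=G_h(\kappa_h)g_h$ have $Q_h[f_h]+\|f_h\|^2$ bounded. They are therefore bounded in $H^1_{\rm loc}$, and by the first estimate in \eqref{pot} no $L^2$ mass escapes to infinity. So they are precompact in $L^2$. Each limit point $f$ lies in the form domain of $T_0$, by lower semicontinuity, and solves $(T_0-\kappa+C_0)f=g$. Thus $f_h\to G_0(\kappa)g$ strongly. Since $G_0(\kappa)$ is compact, the claim follows.

For small $h$, the operators $I-C_0G_h(\kappa)$, $\kappa\in\mathbb D$, are consequently Fredholm of index zero, and their inverses exist and are uniformly bounded on $\partial\mathbb D$. Suppose that they were injective throughout $\mathbb D$ for a sequence $h\to0$. By the maximum principle their inverses at $\kappa_0$ would be bounded, and $I-C_0G_0(\kappa_0)$ would be invertible. But $\kappa_0$ is an eigenvalue of $T_0$. So for every small $h$ there is $\kappa\in\mathbb D$ such that $T_h(\kappa)$ has a nonzero null vector in its form domain.

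Undoing the scaling, we get a nonzero solution $v\in H^1(\R;L^2(W))$ of \eqref{veq}. Choose $t_0$ and $g\in C_c^\infty(W)$ with $\langle v(\cdot,t_0),g\rangle\ne0$, and put
$$
w(n,t)=\big\langle\pi_\nu(n)v(\cdot,t),g\big\rangle.
$$
This function solves \eqref{weq} in the sense of distributions, and hence classically. As $\|v(\cdot,t)\|$ is bounded and $\pi$ is unitary, it satisfies the hypothesis of Lemma \ref{crit} with $\alpha=1$, $\beta=3$ and $Z=h\zeta$.
\end{proof}

\subsection{The groups with the Helgason property}

We are now in a position to complete the classification.

\begin{thm}\label{class}
Let $S=NA$ be of rank one and Iwasawa type. The following conditions are equivalent.
\begin{enumerate}
\item $S$ has the Helgason property at every $s>0$.
\item $S$ has the Helgason property at an unbounded set of values $s>0$.
\item Either $N$ is abelian and $D$ is scalar, or $N$ is a M\'etivier group and $D$ is a multiple of its grading derivation.
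\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} shows that (3) implies (1), and (1) clearly implies (2). Assume (2). By \eqref{w1} and Lemma \ref{crit}, $D$ is scalar on $[\fn,\fn]^\perp$, so that $\fn$ is stratified. By \eqref{w2}, $J_\zeta$ is invertible for every nonzero $\zeta\in\fv_2$. For a nonzero $X\in\fv_1$, the map $\zeta\mapsto J_\zeta X$ is then injective from $\fv_2$ into the orthogonal complement of $X$ in $\fv_1$. Hence $\dim\fv_2<\dim\fv_1$. Proposition \ref{step3} now forces $\fv_3=0$, which is (3).
\end{proof}

\end{document}
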